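# Equivalence in law of the train model on a frozen substrate and the boundary driven Edwards-Wilkinson interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A train of $L$ blocks and springs is pulled from one end over a single frozen random substrate, so that each block meets the same pins as the blocks ahead of it. Simulations have indicated that this model has the exponents of the boundary driven Edwards-Wilkinson (EW) interface, whose pins are all independent. We prove that at small strain the two models share entire probability distributions. For randomly placed blocks, the joint laws of the steady state and the next avalanche differ in total variation by at most a constant times the strain, uniformly in $L$. The bound survives weighting by avalanche size, so it covers the largest events. For every arrangement of the blocks, the friction per block converges to the EW value. For equally spaced blocks, a symmetry caps the slip of every avalanche that does not reach the rear.

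## I. Introduction

Chains of blocks and springs dragged over a rough surface are the simplest mechanical models of stick-slip on a fault [1]. In the train model [2] only the leading block is driven, and the slips that travel back along the chain have a broad distribution of sizes. Paczuski and Boettcher [3] mapped the Oslo rice pile to an interface pulled at one end through quenched disorder (see also [4]), and conjectured that the train is in the same class. Chianca et al. [5] supported this by simulating a train with position dependent static friction.

Biswas, Ray and Chakrabarti [6] studied a lattice train with threshold pinning. They measured Gutenberg-Richter and Omori exponents close to those of the boundary driven EW interface, and concluded that the models are equivalent. If the pinning force is drawn afresh at each new contact, this follows from a change of variables. In their disordered chain, however, randomly spaced blocks slide over one fixed random array of pins. All blocks then see the same disorder, and the evidence for equivalence is numerical.

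Such correlations can matter. Cule and Hwa [7], who drove every block of the chain, argued and found numerically that a random chain depins like an interface while a periodic chain does not. We know of no proof of this equivalence for a shared substrate.

Here we prove it for the boundary driven disordered chain at small strain. We compare the distributions themselves, so no exponent needs to be known. The idea is that sharing the disorder can lower the probability of an outcome in only one way: a competing configuration must use a pin that the outcome has already assigned to another block. Random spacing makes this rare, and an exact sum rule turns the one-sided estimate into a two-sided one. The standard tools used are McDiarmid's clutter inequality [8] and Russo's formula [9]. We then treat the friction at arbitrary strain, and finally show why the spacing should be random.

## II. Model

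The blocks $i=1,\dots,L$ and the engine $i=L+1$ move on the integers. Spring $i$ joins $i$ to $i+1$ and has stiffness $k\le1$ and integer rest length $R_i\ge1$. Block $i$ is at $X_i+u_i$, where $X_1=0$ and $X_{i+1}=X_i+R_i$. Set

$$T_i=u_{i+1}-u_i,\qquad T_0=0,\qquad \phi_i=T_i-T_{i-1}. \tag{1}$$

Thus $T_i$ is an extension and $k\phi_i$ is the elastic force on block $i$.

We call a pair $(i,h)$ a *site*, and the sites with the same $i$ a *column*. Put $\eta(i,h)=1$ if block $i$ meets a pin of unit strength at displacement $h$, and $\eta(i,h)=0$ otherwise. With $m=\lfloor1/k\rfloor$, one scan is the parallel update

$$u_i\to u_i+1\quad\text{if}\quad \phi_i>m\,\eta(i,u_i). \tag{2}$$

We start from $u\equiv0$ and advance the engine by one unit whenever no block can move. A moving block has $T_i\ge1$, so all extensions stay non-negative and blocks never collide.

Fix $0<p<1$. We compare two choices of $\eta$.

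- **Train.** $\eta(i,h)=\omega(X_i+h)$, where the $\omega(y)$, $y\in\mathbb Z$, are independent and equal 1 with probability $p$. For a given chain $X$, probabilities and averages are written $P^X$ and $\langle\cdot\rangle^X$.
- **EW interface.** All $\eta(i,h)$ are independent and equal 1 with probability $p$. We write $P$ and $\langle\cdot\rangle$. For $m=1$ this is the Oslo model [3].

A *disordered chain* has independent rest lengths with

$$\mathrm{Prob}(R_i=r\mid R_i\ge r)\le\varepsilon\quad\text{for all } i,r. \tag{3}$$

We write $E_X$ for the average over such chains. The random removal of blocks in [6] satisfies (3), with $\varepsilon$ the fraction of blocks kept.

Call a configuration *admissible* if $T_i\ge0$ and $\phi_i\le m$ for all $i$. For a given engine position there are finitely many. An admissible $u$ is stable exactly when every site of its *demand set*

$$D(u)=\{(i,u_i):\phi_i>0\}$$

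holds a pin.

If $u\le\gamma$ and $u_i=\gamma_i$, then $\phi_i(u)\le\phi_i(\gamma)$. Hence the train never passes a stable configuration [10]. Once the engine displacement $H$ is at least $mL(L+1)/2$, every admissible configuration lies ahead of the initial one. The state $U(H)$ reached by the dynamics is then the **least stable admissible configuration** with $u_{L+1}=H$. We take $H$ in this range from now on.

The next pull produces slips $\delta_i=U_i(H+1)-U_i(H)$, of total size $S=\sum_i\delta_i$. By translation invariance of the pins, the law of $U(H)-H$ does not depend on $H$. This gives the sum rule [3]

$$\langle\delta_i\rangle=\langle\delta_i\rangle^X=1. \tag{4}$$

It also holds for an interface whose columns have different pin densities $p_1,\dots,p_L$.

## III. Results

### A. Avalanche statistics of the disordered chain

Let $n=\lfloor\sqrt L\rfloor$. The *record* $\rho$ of a pull consists of the states $u=U(H)$ and $u'=U(H+1)$. If $S\le n$, it also contains the configuration after every scan. We call the record *short* if $S\le n$ and *long* otherwise.

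**Theorem 1.** *For every $L$, $k\le1$ and $p$, every disordered chain, and each of the weights $w=1,\ \delta_1,\dots,\delta_L,\ S/L$,*

$$E_X\sum_\rho w(\rho)\,\bigl|P^X(\rho)-P(\rho)\bigr|\;\le\;50\,p^{-3}\,\varepsilon L. \tag{5}$$

By (4), $wP$ and $wP^X$ are probability distributions, so the left side is twice their mean total variation distance. Section III C shows that the leading spring is extended by about $fL$, with $mp\le f\le m$. For random removal the mean rest length is $1/\varepsilon$. The right side of (5) is therefore a constant times the **strain** $f\varepsilon L$.

The weight $w=1$ covers all properties of the steady state, including its roughness. The weight $S/L$ covers the rare large avalanches that carry most of the slip and set the finite size cutoff. When $\varepsilon L\to0$, any limit law of a function of the record under one of these weights is common to both models. At fixed strain with $25p^{-3}\varepsilon L<1/2$, a quantity that grows as $L^{a+o(1)}$ in probability for the interface has a chain-averaged median $L^{a+o(1)}$ for the train.

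The weights $\delta_j$ resolve intermediate scales. Let $O$ be a function of the record with $|O|\le S$ that vanishes unless only the leading $\ell$ blocks move. Summing (5) over these $\ell$ weights gives

$$E_X\bigl|\langle O\rangle^X-\langle O\rangle\bigr|\le 50\,p^{-3}\varepsilon L\cdot\ell . \tag{6}$$

Under the scaling form of [3], such avalanches contribute an amount of order $\ell$ to $\langle S\rangle$. So (6) says that the size distributions agree at every scale, with a relative error of the order of the strain. For short records, $O$ may also count the scans with a given number of slips, or the main shocks followed by an aftershock after a given delay. These are the Gutenberg-Richter and Omori counts of [6], taken within one relaxation.

The theorem does not rest on the blocks staying on separate parts of the substrate. Numerical and heuristic work gives slips of order $L^{5/4}$ in the largest interface avalanches [11,12]. At fixed strain the spacing is only of order $L$.

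### B. Equivalence with the interface

We prove (5) in five steps. Sums run over the finitely many records that are possible for the interface; the train has no others.

**1. The probability of a record.** We associate with $\rho$ a set $\Gamma^+$ of sites that must hold pins, a disjoint set $\Gamma^-$ of sites that must be empty, and a family of *competitors*.

For a long record, $\Gamma^+=D(u)\cup D(u')$ and $\Gamma^-=\emptyset$. The competitors are the admissible $\gamma\le u$, $\gamma\ne u$, with engine at $H$, and the admissible $\gamma\le u'$, $\gamma\ne u'$, with engine at $H+1$.

For a short record, look at every scan, including the last one in which nothing moves. A block with $0<\phi_i\le m$ contributes its site to $\Gamma^+$ if it stays and to $\Gamma^-$ if it moves. We also include $D(u)$ in $\Gamma^+$. The competitors are only those below $u$. No competitor demands a site of $\Gamma^-$: such a site would have $\gamma_i=u_i$, and would then belong to $D(u)$.

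In both models, $\rho$ occurs exactly when the conditions on $\Gamma=\Gamma^+\cup\Gamma^-$ hold and no competitor is stable. Let $A$ be the event that no competitor has pins on all of $D(\gamma)\setminus\Gamma$. It is decreasing and does not depend on $\Gamma$. Therefore

$$P(\rho)=c(\rho)P(A),\qquad c(\rho)=p^{|\Gamma^+|}(1-p)^{|\Gamma^-|}. \tag{7}$$

Sites of $\Gamma$ on neither of the graphs of $u$ and $u'$ will be called *extra*. They occur only in short records and number at most $n$. The moving blocks form an interval ending at $L$, so extra sites lie in the *leading columns* $i>L-n$.

Call the chain *good* for $\rho$ if $\rho$ is long, or if $R_i>n$ for all $L-n<i<L$. By (3), it fails to be good with probability at most $n^2\varepsilon\le\varepsilon L$.

**2. Separating the shared pins.** Let $\pi(i,h)=X_i+h$ be the substrate position of a site. It is one-to-one on the graph of any admissible configuration. We use the following form of the clutter inequality [8].

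*Take finitely many finite sets of sites, with $\pi$ one-to-one on each. The probability that at least one set is fully pinned is no larger for the train than for the interface.*

To see this, take the sites with one given value of $\pi$ and replace their common variable by independent ones. Condition on all other variables. Each set contains at most one of these sites. So the event is either already decided, or asks for a pin somewhere in a non-empty subset of them. In the second case its probability goes from $p$ to at least $p$. Repeating for each value of $\pi$ proves the statement.

Define the set of *planted* sites by

$$\Pi=\{s\notin\Gamma:\pi(s)\in\pi(\Gamma)\}.$$

Let $A_X$ be the event, for the interface, that $A$ still holds after pins are added on all of $\Pi$. On a good chain,

$$P^X(\rho)\ge c(\rho)P(A_X). \tag{8}$$

Indeed, for a long record the conditions on $\Gamma$ have probability $p^{|\pi(\Gamma)|}\ge c(\rho)$. For a short record $\pi$ is one-to-one on $\Gamma$, because $\delta_i<R_i$ for all $i<L$, and the probability is $c(\rho)$. It then suffices that no set $D(\gamma)\setminus(\Gamma\cup\Pi)$ be fully pinned. These sets involve only substrate positions outside $\pi(\Gamma)$, and the clutter inequality applies to them.

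**3. The effect of planting.** For a pin field $\eta\notin A$, let $Q(\eta)$ be the set of pins whose individual removal puts $\eta$ in $A$. For $\eta\in A$ set $Q=\emptyset$. A non-empty $Q$ lies in $D(\gamma)\setminus\Gamma$ for some competitor $\gamma$, since its pins are needed by every competitor that is pinned. With $N=|Q\cap\Pi|$,

$$P(A)-P(A_X)\le\langle p^{-N}-1\rangle. \tag{9}$$

To prove this, take $\eta\in A\setminus A_X$. Choose a minimal set $J\subset\Pi$ whose filling gives a field $\eta'\notin A$. By minimality, $J$ is non-empty, consists of empty sites of $\eta$, and lies in $Q(\eta')$. The pair $(\eta',J)$ determines $\eta$, and the probability of $\eta$ is $\theta^{|J|}$ times that of $\eta'$, where $\theta=(1-p)/p$. Summing over all non-empty $J\subset Q(\eta')\cap\Pi$ gives $(1+\theta)^N-1=p^{-N}-1$.

**4. Averaging over the chain.** The interface pins are independent of $X$. We may therefore fix $\rho$, $Q$ and a competitor $\gamma$ whose graph contains $Q$. Let $Q^*$ be the part of $Q$ in the leading columns, and put $x=p^{-3}$. We claim that

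$$E_X\bigl[\mathbf 1_{\rm good}\,(p^{-N}-1)\bigr]\le x\varepsilon\,e^{5x\varepsilon L}\bigl(4|Q|+n|Q^*|\bigr). \tag{10}$$

Build the chain one block at a time, starting from either end. To place a block, try $r=1,2,\dots$ as the length of the new spring, and accept with the conditional probability in (3). Given the past, each trial succeeds with probability at most $\varepsilon$.

Call a trial *marked* if its success would put a site of $Q$ and a site of $\Gamma$ at the same substrate position, one in the new column and the other in an old one. This is known before the trial is made. Let $B$ be the number of successful marked trials. We need three counts.

*(i) At most $5L$ trials are marked.* Since $u_i$ is non-decreasing in $i$, the tentative position $X_b+u_b$ of the new block $b$ moves strictly in one direction throughout the construction. It visits the position of each old site at most once. The same holds for $u'$ and $\gamma$. Coincidences between $Q$ and the graph of $u$ thus mark at most $|Q|+L\le2L$ trials, and likewise for $u'$.

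An extra site $(i,h)$ has $h>u_i$, and in that case $\gamma\le u$. It can therefore coincide only with sites of $Q$ in columns $j>i>L-n$. There are at most $n^2\le L$ such pairs, and each marks at most one trial.

*(ii) On a good chain $N\le3B$.* A success can plant the site of $Q$ in the new column $b$. It can also plant old sites of $Q$ through the sites of $\Gamma$ in column $b$. For a long record there are at most two of these. For a short record with $\delta_b=0$ there is at most one.

For a short record with $\delta_b>0$, they span a distance at most $n$ and can meet $Q$ only in columns $j>b>L-n$. There the positions of the sites of $Q$ are more than $n$ apart, so at most one is met.

*(iii) Few trials can plant a given $s\in Q$.* The column that plants $s$ is either ahead of it or behind it. Use the direction of construction in which that column is placed later. By the argument in (i), at most two trials in each direction can plant $s$ through $u$ or $u'$. At most $n$ more can do so through extra sites, and only if $s\in Q^*$.

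Now single out one of the trials in (iii), say the $a$-th in a given direction, and let $\xi$ indicate that it occurs and succeeds. In the product $\xi x^B$, this trial contributes a factor of conditional mean at most $\varepsilon x$. Every other marked trial contributes a factor of conditional mean at most $1+\varepsilon(x-1)\le e^{\varepsilon x}$. Dividing each factor by its bound gives a non-negative supermartingale, so by (i)

$$E_X[\xi x^B]\le\varepsilon x\,e^{5x\varepsilon L}.$$

By (ii), on a good chain

$$p^{-N}-1\le Np^{-N}\le\sum_{s\in Q}\mathbf 1_{s\in\Pi}\,x^B,$$

where $B$ may be taken in either direction. Summing over the trials in (iii) proves (10).

**5. The sum rule.** Give column $j$ of the interface its own density $p_j$. By (4),

$$\sum_\rho w(\rho)\,c(\rho)P(A)=1$$

for all values of the $p_j$. Let a subscript $j$ denote the part of a set in column $j$. Russo's formula [9] reads $p_j\,\partial P(A)/\partial p_j=-\langle|Q_j|\rangle$. Also $p_j\,\partial c/\partial p_j\le|\Gamma_j^+|\,c$. Differentiating the identity and setting all $p_j=p$ gives

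$$\sum_\rho w\,c\,\langle|Q_j|\rangle\le\sum_\rho w\,P(\rho)\,|\Gamma_j^+|. \tag{11}$$

The set $\Gamma$ has at most $2L+n\le3L$ sites, and at most $3n$ in the leading columns. Hence

$$\sum_\rho w\,c\,\bigl\langle4|Q|+n|Q^*|\bigr\rangle\le12L+3n^2\le15L.$$

Combining this with (7)–(10), and adding the contribution of chains that are not good,

$$E_X\sum_\rho w\,\bigl(P(\rho)-P^X(\rho)\bigr)_+\le\varepsilon L+15\,x\varepsilon L\,e^{5x\varepsilon L}. \tag{12}$$

Both $wP$ and $wP^X$ have total mass 1, so the left side of (5) is twice that of (12). If $x\varepsilon L\le1/25$, this is at most $2(1+15e^{1/5})x\varepsilon L<50x\varepsilon L$. Otherwise (5) is trivial, since its left side is at most 2. ∎

### C. Friction at arbitrary strain

The engine pulls with force $kT_L$. For this quantity no condition on the chain is needed. Let $G_\ell$ be the steady state value of $T_\ell$ for an interface of length $\ell$, and put

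$$f=\sup_\ell\langle G_\ell\rangle/\ell .$$

Then $mp\le\langle G_1\rangle\le f\le m$.

**Theorem 2.** *For every chain $X$ and every $t$, $P^X(T_L\ge t)\le P(G_L\ge t)$. Moreover, as $L\to\infty$,*

$$\sup_X\,\bigl\langle|T_L/L-f|\bigr\rangle^X\to0,\qquad \bigl\langle|G_L/L-f|\bigr\rangle\to0. \tag{13}$$

This includes the half-diluted upper chain of [6], as well as periodic or Cantor-like upper chains, on the random substrate. The proof uses superadditivity in distribution, an idea used for activated random walks in [13].

Let $V_j(a)$ be the largest $T_j$ among stable admissible configurations of blocks $1,\dots,j$ with $u_{j+1}=a$. In the steady state $T_L=V_L(H)$. Put $F_j(t)=P^X(V_j(a)\ge t)$, which does not depend on $a$. The event $V_L\ge t$ says that one of a family of demand sets is fully pinned. The clutter inequality gives the first statement, and hence $\langle T_L\rangle^X\le fL$.

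For the lower bound, first place block $j+1$ at displacement $a=H-t$, with the engine at $H$ and $t\ge0$. The block is stable if $t-V_j(a)\le m\,\omega(X_{j+1}+a)$. This pin lies beyond all those on which $V_j(a)$ depends, so

$$F_{j+1}(t)\ge(1-p)F_j(t)+pF_j(t-m). \tag{14}$$

Thus $F_j(t)$ increases with $j$, and tends to 1 uniformly in $X$ for each fixed $t$.

Next we show that, for $t\ge t_0=m\ell(\ell+1)$,

$$F_{j+\ell}(t)\ge\langle F_j(t-G_\ell)\rangle. \tag{15}$$

For $t-m\ell\le v\le t$, consider the $\ell$ blocks $j+1,\dots,j+\ell$, with the engine at $H$ and the extension $T_j$ replaced by the number $v$. Let $\mathcal E_v$ be the event that they have a stable configuration with all extensions at least $v$ and with $T_{j+\ell}\ge t$. The event $\mathcal E_t$ always holds.

The extensions in such a configuration lie between $v$ and $v+m\ell$. So block $j+i$ has its displacement in the window

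$$H-(\ell+1-i)v-[0,m\ell^2].$$

Since $v\ge m\ell^2$, the substrate windows of different blocks are disjoint and their pins are independent. Subtracting $v$ from all extensions gives $P^X(\mathcal E_v)=P(G_\ell\ge t-v)$. The least $v$ for which $\mathcal E_v$ holds, call it $v^*$, is therefore stochastically at most $t-G_\ell$.

The event $v^*=v$, and a choice of configuration realizing it, depend only on substrate positions at least $X_{j+1}+H-\ell v-m\ell^2$. Let $a\le H-\ell v$ be the displacement of block $j+1$ in that configuration. The event $V_j(a)\ge v$ depends only on positions at most $X_j+a-v$, which are smaller. Its conditional probability is thus $F_j(v)$. When it occurs, the two parts join into a stable configuration with $T_{j+\ell}\ge t$. Since $F_j$ is non-increasing, (15) follows.

Given $\alpha>0$, choose $\ell$ with $\langle G_\ell\rangle>(f-\alpha)\ell$. By (14), choose $j_0$ with $F_{j_0}(t_0)\ge1-\alpha$ for all $X$. Induction on $r$, using (15) for $t>t_0$ and monotonicity for $t\le t_0$, gives

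$$F_{j_0+r\ell}(t)\ge(1-\alpha)\,P\bigl(G_\ell^{(1)}+\dots+G_\ell^{(r)}\ge t-t_0\bigr),$$

where the $G_\ell^{(i)}$ are independent copies of $G_\ell$. By the law of large numbers, $T_L\ge(f-2\alpha)L$ with probability at least $1-2\alpha$ for large $L$, uniformly in $X$. Together with $T_L\ge0$ and $\langle T_L\rangle^X\le fL$, this proves the first limit in (13). The same argument applies to the interface, where the independence is automatic. ∎

### D. Equally spaced blocks

Suppose that all rest lengths equal $a$. *Then, on any substrate, an avalanche that leaves block 1 at rest obeys*

$$\delta_i\le a+mL,\qquad S\le L(a+mL). \tag{16}$$

To see this, move each block to the place occupied by the one ahead before the pull. That is, put $\gamma_i=u_{i+1}+a$ for $i\le L$, and $\gamma_{L+1}=H+a$. For $2\le i<L$, block $i$ inherits the force and the pin of block $i+1$, so it is stable. Block $L$ feels a non-positive force. The avalanche starts behind $\gamma$ and block 1 does not move, so it never passes $\gamma$. Hence $\delta_i\le a+T_i\le a+mL$.

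At fixed strain $a\propto L$, and these avalanches have $S=O(L^2)$. For the interface, simulations give $S\sim L^{9/4}$ for avalanches that span a fixed fraction of the chain [3,11]. Granting that this exponent exceeds 2, Theorem 1 cannot extend to equally spaced blocks. This is the boundary driven counterpart of the distinction drawn in [7].

## IV. Summary and discussion

We have compared a train sliding over one frozen substrate with the boundary driven EW interface. For randomly placed blocks, the distributions of the steady state, of the avalanches weighted by their slip, and of the scan by scan history of avalanches up to size $\sqrt L$ agree up to an error proportional to the strain. In this regime, the agreement of fitted exponents reported in [6] is replaced by a proved agreement of distributions, uniform in the length of the train. For any spacing, the friction per block converges to the EW value. The bound (16) indicates that this equality of friction does not by itself imply equality of the avalanche cutoffs.

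The results have definite limits. They are one dimensional, and they identify the statistics of the two models without computing the exponents. Theorem 1 requires $\varepsilon L$ to be small. If the dilution is held fixed while $L$ grows, as in the simulations of [6], the strain diverges, and we have proved only Theorem 2 there. Whether the full avalanche laws also agree in that regime remains open.

## References

[1] R. Burridge, L. Knopoff, Bull. Seismol. Soc. Am. **57** (1967) 341.

[2] M. de Sousa Vieira, Phys. Rev. A **46** (1992) 6288.

[3] M. Paczuski, S. Boettcher, Phys. Rev. Lett. **77** (1996) 111.

[4] G. Pruessner, Phys. Rev. E **67** (2003) 030301.

[5] C. V. Chianca, J. S. Sá Martins, P. M. C. de Oliveira, Eur. Phys. J. B **68** (2009) 549.

[6] S. Biswas, P. Ray, B. K. Chakrabarti, arXiv:1305.3790 (2013).

[7] D. Cule, T. Hwa, Phys. Rev. Lett. **77** (1996) 278; Phys. Rev. B **57** (1998) 8235.

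[8] C. McDiarmid, Math. Programming Study **13** (1980) 17.

[9] L. Russo, Z. Wahrsch. Verw. Gebiete **56** (1981) 229.

[10] A. A. Middleton, Phys. Rev. Lett. **68** (1992) 670.

[11] P. Grassberger, D. Dhar, P. K. Mohanty, Phys. Rev. E **94** (2016) 042314.

[12] A. Shapira, K. J. Wiese, arXiv:2302.13749 (2023).

[13] C. Hoffman, T. Johnson, M. Junge, arXiv:2406.01731 (2024); N. Forien, arXiv:2502.02579 (2025).
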